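\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title{\textbf{Finite generation of Kauffman bracket skein modules of link exteriors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Detcherry conjectured that the Kauffman bracket skein module of a link exterior is finitely generated over the polynomial ring in the meridians, and Chen found a counterexample. We show that the conjecture fails for every hyperbolic link with an essential Conway sphere, and that it holds for a Montesinos link exactly when the length is at most $3$. We also show that it becomes true for all links when the meridians are replaced by generic slopes. This proves Detcherry's strong finiteness conjecture for $3$-manifolds bounded by tori.
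\end{abstract}

\tableofcontents

\section{Introduction}

Let $R$ be a commutative ring and $A\in R$ a unit. The {\it Kauffman bracket skein module} $\cS(M;R)$ of an oriented $3$-manifold $M$ is spanned by the isotopy classes of framed links in $M$, subject to the relations
$$\mathbf{l}_\times=A\,\mathbf{l}_0+A^{-1}\mathbf{l}_\infty,\qquad \mathbf{l}\sqcup\bigcirc=-(A^2+A^{-2})\,\mathbf{l}.$$
For a surface $\Sigma$, stacking turns $\cS(\Sigma;R):=\cS(\Sigma\times[0,1];R)$ into an algebra, and $\cS(\partial M;R)$ acts on $\cS(M;R)$. For $R=\C$ and $A=-1$ one obtains the coordinate ring of the ${\rm SL}(2,\C)$-character scheme of $M$ \cite{Bu97,PS00}.

Unless stated otherwise, $R=\Q(A)$ and $\cS(M)=\cS(M;R)$.

Witten's finiteness conjecture, that $\dim_R\cS(M)<\infty$ for closed $M$, is now a theorem; see \cite{GJS23,BD25,JR25,Be26}. Detcherry \cite{De21} proposed three versions for manifolds with boundary. The weakest says that $\cS(M)$ is finitely generated over $\cS(\partial M)$, and was proved by Jordan and Romaidis \cite{JR25}. Another concerns the exterior $E_L$ of an $n$-component link $L\subset S^3$, with meridians $t_1,\ldots,t_n$.

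\begin{conj}[{\cite[Conjecture 3.2]{De21}}]\label{conj}
The $R[t_1,\ldots,t_n]$-module $\cS(E_L)$ is finitely generated.
\end{conj}

This holds for $2$-bridge links \cite{Le06,LT14} and torus knots \cite{Ma10}. Chen \cite{Ch25} disproved it for the $(3,3,3,3)$-pretzel link, which has two components, by computing handle sliding relations. We show that there is a general topological cause for the failure. A {\it Conway sphere} is a sphere meeting $L$ transversally in four points; it is {\it essential} if its intersection with $E_L$ is incompressible.

\begin{thm}\label{thm:conway}
If $L$ is a hyperbolic link with an essential Conway sphere, then $\cS(E_L)$ is not finitely generated over $R[t_1,\ldots,t_n]$.
\end{thm}

A {\it Montesinos link of length $m$} is a cyclic arrangement of rational tangles of slopes $\beta_1/\alpha_1,\ldots,\beta_m/\alpha_m$, in lowest terms, with all $\alpha_i\ge2$. For these links we decide Conjecture \ref{conj} completely.

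\begin{thm}\label{thm:montesinos}
Let $L$ be a Montesinos link of length $m\ge3$. As an $R[t_1,\ldots,t_n]$-module, $\cS(E_L)$ is free of finite rank if $m=3$, and is not finitely generated if $m\ge4$.
\end{thm}

Chen's link is one of those with $m=4$. There are thus infinitely many counterexamples with any given number of components, knots included. The Conway knot and the Borromean rings are also counterexamples. A hyperbolic arborescent link without essential Conway spheres is a $2$-bridge link or a Montesinos link of length $3$ \cite{BS10}, so we obtain

\begin{cor}
A hyperbolic arborescent link satisfies Conjecture \ref{conj} if and only if it has no essential Conway sphere.
\end{cor}

The conjecture can be repaired by changing the slopes. Suppose $\partial M$ consists of tori $T_1,\ldots,T_n$. A {\it multislope} $s=(s_1,\ldots,s_n)$ consists of an essential simple closed curve $s_i$ on each $T_i$. We identify $s_i$ with its homology class, up to sign, and put $R[s]=R[s_1,\ldots,s_n]\subset\cS(\partial M)$.

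\begin{thm}\label{thm:generic}
Let $M$ be a compact connected oriented $3$-manifold bounded by $n\ge1$ tori.
\begin{enumerate}
\item[\rm(a)] There is a nonzero polynomial $\Phi$ on $\prod_iH_1(T_i;\Q)$, homogeneous in each factor, such that $\cS(M)$ is finitely generated over $R[s]$ whenever $\Phi(s)\ne0$.
\item[\rm(b)] Whenever $\cS(M)$ is finitely generated over $R[s]$, it is free over $R[s]$.
\end{enumerate}
\end{thm}

Detcherry's third and {\it strong} finiteness conjecture \cite[Conjecture 3.3]{De21} asserts that $\cS(M)$ is a finite sum of finitely generated modules over skein algebras of essential subsurfaces of $\partial M$, each having half the first Betti number of $\partial M$. Theorem \ref{thm:generic} proves it for manifolds bounded by tori, with a single subsurface. For $n=1$, part (a) can also be deduced from \cite{JR25,BD25} by the Newton polygon argument of \cite{De21}.

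The motivation given in \cite{Ch25} is that the character variety ought to obstruct finite generation. The difficulty with this idea is that a relation valid over $\Q(A)$ may become trivial at $A=-1$. In Section \ref{sec:obstruction} we specialize instead at a root of unity of order $2p$, with $p$ a large prime, and use reduction modulo $p$ to show that the empty link survives there. Roots of unity were used to bound skein modules from below by Detcherry, Kalfagianni and Sikora \cite{DKS25}, for closed manifolds and under a tameness hypothesis which we do not need. In Section \ref{sec:conway} we apply the resulting obstruction to cone manifolds and to reflection groups. The geometry is close to that in the work of Paoluzzi and Porti \cite{PP12}, who associated ideal points to Bonahon--Siebenmann families of Conway spheres, and of Porti \cite{Po13}. Sections \ref{sec:three} and \ref{sec:generic} contain the positive results.

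It is natural to ask whether a hyperbolic link satisfies Conjecture \ref{conj} exactly when its exterior has no essential surface with nonempty meridional boundary. We prove neither implication in this generality.

\medskip

{\bf Notations and conventions}.

All $3$-manifolds are compact, connected and oriented. Curves on a surface carry the surface framing. A {\it multicurve} is a disjoint union of noncontractible simple closed curves.

For $a\in\C^\times$, let $\cS_a(M)$ denote the skein module over $\C$ with $A=a$. Let $\cB(M)$ denote the skein module over $\Z$ with $A=-1$; it is a commutative ring. Put $\fg=\mathfrak{sl}(2,\C)$ and $R[t]=R[t_1,\ldots,t_n]$.

\section{Preparation}

\subsection{Handles and thickened surfaces}\label{sec:basic}

We use the following facts from \cite{Pr99}. Skein modules commute with change of coefficients. Attaching $2$- and $3$-handles induces a surjection of skein modules, whose kernel is spanned by handle slides. The multicurves form a basis of the skein algebra of a surface, over any ring.

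Fix disjoint proper arcs in a surface $\Sigma$. Resolving the crossings of a diagram does not increase its number of intersections with any of them. Hence the links in $\Sigma\times[0,1]$ which meet the corresponding vertical disks at most prescribed numbers of times have the same span as the multicurves obeying these bounds.

\begin{lem}\label{lem:sublink}
If Conjecture \ref{conj} holds for $L$, then it holds for each nonempty sublink $L'$.
\end{lem}

\begin{proof}
The map $\cS(E_L)\to\cS(E_{L'})$ is onto, and it turns the action of the meridian of a deleted component into multiplication by $-A^2-A^{-2}$.
\end{proof}

For a lattice $H$ with an alternating form $\omega$, the {\it quantum torus} has basis $\{e_u\colon u\in H\}$ and product $e_ue_v=A^{\omega(u,v)}e_{u+v}$. By \cite{FG00}, the skein algebra of a torus $T$ is the subalgebra of the quantum torus of $H_1(T;\Z)$ fixed by $e_u\mapsto e_{-u}$. A simple closed curve of class $u$ corresponds to $e_u+e_{-u}$.

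\subsection{Regular representations}\label{sec:regular}

The isomorphism between $\cB(M)\otimes\C$ and the coordinate ring of the character scheme sends a knot to minus its trace function. We accordingly regard characters as ring homomorphisms $\cB(M)\to\C$.

Suppose $\partial M$ consists of $n\ge1$ tori. Call $\rho:\pi_1(M)\to{\rm SL}(2,\C)$ {\it regular} if it is irreducible, each boundary torus carries a loop of trace $\ne\pm2$, and $\dim H^1(M;\fg)=n$ for the adjoint action.

At such a character the scheme has dimension at least $n$, by Thurston's bound \cite[Proposition 3.2.1]{CS83}, and its Zariski tangent space is $H^1(M;\fg)$ \cite{Si12}. So the scheme is smooth of dimension $n$ there.

\subsection{Threading}\label{sec:threading}

Let $p$ be an odd prime, $\zeta\in\C$ a primitive $p$-th root of unity, and $A=-\zeta$. Define $\mathsf{T}_p\in\Z[X]$ by $\mathsf{T}_p(x+x^{-1})=x^p+x^{-p}$. It is monic of degree $p$, and congruent to $X^p$ modulo $p$.

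By \cite{BW16,Le15}, $\cS_{-\zeta}(M)$ is a $\cB(M)$-module: a link acts by threading each of its components with $\mathsf{T}_p$ and taking the disjoint union. This action is already defined on $\cS(M;\Z[\zeta])$. Indeed, each identity to be verified takes place in a handlebody inside $M$, and the skein module of a handlebody over $\Z[\zeta]$ is free, so embeds in the one over $\C$.

\begin{lem}\label{lem:fg}
The ring $\cB(M)$ is finitely generated, and $\cS(M;\Z[\zeta])$ is a finitely generated module over $\cB(M)\otimes\Z[\zeta]$.
\end{lem}

\begin{proof}
This is due to Abdiel and Frohman \cite{AF17}; we recall why it holds integrally. It suffices to treat a thickened planar surface with an ideal triangulation. The intersection numbers with the edges identify the multicurves with a finitely generated monoid. The product of two multicurves is a power of $A$ times their sum in the monoid, plus terms of smaller total intersection number. Hence there are simple closed curves $\gamma_1,\ldots,\gamma_r$ such that the monomials $\gamma_1^{k_1}\cdots\gamma_r^{k_r}$ span over $\Z[A^{\pm1}]$. Those with all $k_j<p$ generate the module.
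\end{proof}

For a character $\chi$, let $\cS_{-\zeta}(M)_\chi$ be the quotient of $\cS_{-\zeta}(M)$ by all $b\cdot x-\chi(b)x$ with $b\in\cB(M)$. We need two facts on closed surfaces.
\begin{enumerate}
\item[(A1)] If $\Sigma$ has genus at least $2$ and $\chi$ is irreducible, then $\cS_{-\zeta}(\Sigma)_\chi$ is a full matrix algebra over $\C$. This is the Azumaya theorem of \cite{GaJS25}, building on \cite{FKL19}.
\item[(A2)] If $T$ is a torus and some loop has trace $\ne\pm2$ under $\chi$, then $\cS_{-\zeta}(T)_\chi\cong{\rm Mat}_p(\C)$.
\end{enumerate}
For (A2), note that the quantum torus is an Azumaya algebra of degree $p$ over the span of the $e_{pu}$. Two distinct points of the spectrum of this center lie over $\chi$, and the involution interchanges the two matrix algebras.

\section{An obstruction to finite generation}\label{sec:obstruction}

In this section $\partial M$ consists of $n\ge1$ tori, and $\cB=\cB(M)$.

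\begin{thm}\label{thm:obstruction}
Suppose $\cS(M)$ is finitely generated over $R[s]$. If the traces of $s_1,\ldots,s_n$ are bounded on a set of regular representations, then so is the trace of each simple closed curve $\gamma\subset\partial M$.
\end{thm}

\subsection{The empty link at roots of unity}

The first lemma adapts an argument of \cite{DKS25} to manifolds with boundary.

\begin{lem}\label{lem:fiber}
If $\chi$ is irreducible and each boundary torus carries a loop of trace $\ne\pm2$, then $\dim\cS_{-\zeta}(M)_\chi\ge p^n$.
\end{lem}

\begin{proof}
By (A2), $\cS_{-\zeta}(M)_\chi$ is a module over ${\rm Mat}_p(\C)^{\otimes n}$. So it suffices to show that it is nonzero.

For a handlebody $H$, viewed as a thickened surface, the map $b\mapsto b\cdot\emptyset$ sends a multicurve to its $p$-fold parallel plus multicurves with fewer components. Hence $\cS_{-\zeta}(H)$ is a faithful finitely generated module over $\cB(H)\otimes\C$, and its fiber at every character is nonzero.

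Let $C$ be a compression body whose inner boundary consists of tori. Then $\pi_1(C)$ is a free product of copies of $\Z^2$ and $\Z$. Pairs generating a finite cyclic group are Zariski dense among commuting pairs in ${\rm SL}(2,\C)$. Hence the characters which extend over some Dehn filling of all the inner tori are Zariski dense. Such a filling is a handlebody, and its skein module is a quotient of that of $C$. So the support of $\cS_{-\zeta}(C)$ is dense. It is closed by Lemma \ref{lem:fg}, and again every fiber is nonzero.

Now take a Heegaard splitting $M=C\cup_\Sigma H$. The kernels of the maps from $\cS_{-\zeta}(\Sigma)$ to $\cS_{-\zeta}(C)$ and $\cS_{-\zeta}(H)$ are a left ideal and a right ideal, and $\cS_{-\zeta}(M)$ is the quotient by their sum. The restriction of $\chi$ to $\Sigma$ is irreducible, so $\cS_{-\zeta}(\Sigma)_\chi$ is a matrix algebra by (A1). We have shown that both ideals have proper images in it. Thus one kills a nonzero column vector $v$, and the other is killed by a nonzero row vector $u$. The nonzero functional $x\mapsto uxv$ vanishes on their sum.
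\end{proof}

\begin{lem}\label{lem:empty}
Let $\fp$ be a minimal prime of $\cB$ on which the character of some regular representation vanishes. For each sufficiently large prime $p$, there are a primitive $p$-th root of unity $\zeta$ and a character $\chi$ with kernel $\fp$ such that $\emptyset\ne0$ in $\cS_{-\zeta}(M)_\chi$.
\end{lem}

\begin{proof}
By Section \ref{sec:regular}, $\cB_\fp$ is a field of transcendence degree $n$ over $\Q$. So there is $f\in\cB\setminus\fp$ such that $D=\cB[1/f]$ is a domain, smooth over $\Z$ of relative dimension $n$. Multiplying $f$ by suitable elements of the forms $\tr[a,b]-2$ and $(\tr a)^2-4$, we may assume that each character with $\chi(f)\ne0$ satisfies the hypotheses of Lemma \ref{lem:fiber}. Let $p$ be so large that $D/pD\ne0$.

Put $D'=D\otimes\Z[\zeta]$ and $V=\cS(M;\Z[\zeta])\otimes_\cB D$, a finitely generated $D'$-module. Modulo $1-\zeta$ we have $A=-1$ and $\mathsf{T}_p=X^p$. Therefore
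$$V/(1-\zeta)V=D/pD,$$
on which $D'/(1-\zeta)D'=D/pD$ acts through the Frobenius map: $b\cdot x=b^px$.

Choose a maximal ideal $\fm\subset D'$ containing $1-\zeta$. Then $V/\fm V$ is the quotient of an $n$-dimensional regular local ring by the $p$-th powers of a regular system of parameters. The residue field is finite, hence perfect, so $V/\fm V$ has dimension $p^n$ over $D'/\fm$. The empty link corresponds to $1\ne0$. By Nakayama's lemma, $V_\fm$ has a generating set of $p^n$ elements which contains $\emptyset$.

The ring $D'$ is smooth over $\Z[\zeta]$, so $D'_\fm$ is a regular local ring of characteristic zero, and in particular a domain. It contains $D$, by flatness. Embed it in $\C$. This fixes a complex value of $\zeta$ and a character $\chi$ with kernel $\fp$, and
$$V_\fm\otimes_{D'_\fm}\C=\cS_{-\zeta}(M)_\chi.$$
By Lemma \ref{lem:fiber}, the $p^n$ generators are linearly independent in this space.
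\end{proof}

\subsection{Integrality of peripheral traces}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Take links $\mathbf{l}_1=\emptyset,\mathbf{l}_2,\ldots,\mathbf{l}_r$ generating $\cS(M)$ over $R[s]$. There is $0\ne\delta\in\Z[A^{\pm1}]$ such that, in $\cS(M;\Z[A^{\pm1}])$,
$$\delta\,\gamma\,\mathbf{l}_j\in{\sum}_k\Z[A^{\pm1}][s]\,\mathbf{l}_k,\qquad 1\le j\le r.$$
Let $\fp$ be as in Lemma \ref{lem:empty}, and take $p,\zeta,\chi$ from that lemma, with $p$ so large that $\delta(-\zeta)\ne0$.

The subspace $\sum_k\Q(\zeta)[s]\,\mathbf{l}_k$ of $\cS_{-\zeta}(M)$ is stable under $\gamma$, hence under $\mathsf{T}_p(\gamma)$. It is finitely generated over $\Q(\zeta)[\mathsf{T}_p(s_1),\ldots,\mathsf{T}_p(s_n)]$, which commutes with $\mathsf{T}_p(\gamma)$. By the Cayley--Hamilton theorem, $\emptyset$ is killed by a monic polynomial in $\mathsf{T}_p(\gamma)$ over this ring.

On $\cS_{-\zeta}(M)_\chi$ these operators are the scalars $\chi(\gamma)$ and $\chi(s_i)$. Since $\emptyset\ne0$ there, $\chi(\gamma)$ is integral over $\Q(\zeta)[\chi(s_1),\ldots,\chi(s_n)]$, hence over $\Q[\chi(s_1),\ldots,\chi(s_n)]$. As $\ker\chi=\fp$, the element $\gamma$ satisfies a monic equation over $\Q[s]$ in $(\cB/\fp)\otimes\Q$.

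There are finitely many minimal primes, and each character vanishes on one of them. So each regular representation satisfies one of finitely many such equations, which bounds the trace of $\gamma$.
\end{proof}

\section{Links with Conway spheres}\label{sec:conway}

We refer to \cite{BMP03} for $3$-orbifolds and their Seifert fibrations.

The representations below are first constructed in ${\rm PSL}(2,\C)$. Each maps every peripheral subgroup into a connected abelian subgroup. Since $H^2(E_L;\Z/2)\to H^2(\partial E_L;\Z/2)$ is injective, they lift to ${\rm SL}(2,\C)$.

\subsection{Seifert fibered orbifolds}

\begin{prop}\label{prop:seifert}
Let $\cO$ be an orbifold with underlying space $S^3$ and singular locus $L$. Suppose $\cO$ is Seifert fibered over a disk $B$ with mirror boundary, $m$ corners and $c\in\{0,1\}$ interior cone points. If $c=1$, suppose the cone point has order $3$ and its fiber is a component of $L$. If $m+2c\ge4$ and $B$ is not the Euclidean rectangle, then $\cS(E_L)$ is not finitely generated over $R[t]$.
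\end{prop}

\begin{proof}
{\bf Step 1: the representations}. Call a corner of angle $\pi/\alpha$ even or odd according to the parity of $\alpha$. Given a set $J$ of corners containing all the even ones, let $B'$ be obtained from $B$ by smoothing the corners outside $J$. Choose $J$ minimal such that $\#J+2c\ge4$ and $B'$ is not the rectangle. Then $B'$ is hyperbolic, and its Teichm\"uller space $\mathcal{T}$ has dimension $\#J+2c-3\ge1$. By minimality, one of the following holds:
\begin{enumerate}
\item[(i)] $\dim\mathcal{T}=1$;
\item[(ii)] all corners of $B'$ are even;
\item[(iii)] $c=0$, and $B'$ is a pentagon with four right angles.
\end{enumerate}

Let $\Gamma$ and $\Gamma'$ be the orbifold fundamental groups of $\cO$ and $B'$. There is a surjection $\Gamma\to\Gamma'$, which kills the fiber $h$ and identifies the two reflections at each smoothed corner. So each point of $\mathcal{T}$ gives an irreducible representation
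$$\pi_1(E_L)\to\Gamma\to\Gamma'\to{\rm Isom}(\mathbb{H}^2)\subset{\rm PSL}(2,\C),$$
where reflections act on $\mathbb{H}^3$ as half-turns. The meridians have order $2$ or $3$, so their lifts have trace $0$ or $\pm1$.

{\bf Step 2: the longitudes}. Two strands of $L$ lie over each side of $B$. At an odd corner they pass to the next side, and at an even corner they join each other. In either case the corner contributes to the longitude a power of the product of the two adjacent reflections, namely the rotation which carries the next side traversed onto the prolongation of the previous one. At a smoothed corner this rotation becomes trivial, and the same description applies. Thus, up to the meridian, the longitude of such a component is a translation along the axis of the meridian. Its translation length is the length of the projection of the component to $\partial B'$, counted with multiplicity.

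Let $\ell_1,\ldots,\ell_e:\mathcal{T}\to\mathbb{R}_{>0}$ be the lengths of the arcs into which the even corners divide $\partial B'$; if there is no even corner, take the perimeter alone. The translation lengths are the $\ell_j$, each multiplied by $1$ or $2$.

The perimeter $\sum_j\ell_j$ is unbounded on $\mathcal{T}$. Indeed, an essential arc joining the mirror boundary to itself can be pinched, and the boundary crosses its collar.

The map $\ell=(\ell_1,\ldots,\ell_e)$ is an immersion on a dense subset $\mathcal{T}_0\subset\mathcal{T}$. In case (i) this holds because the perimeter is real analytic and nonconstant. In case (ii), $\ell$ records all the sides. In case (iii), it records the three sides between the right angles. In both cases, developing these sides with the known angles recovers the holonomy as a smooth function of $\ell$.

{\bf Step 3: regularity}. Fix a point of $\mathcal{T}_0$. Each peripheral subgroup fixes exactly a line in $\fg$, so $\dim H^1(\partial E_L;\fg)=2n$. By Poincar\'e duality the image of $H^1(E_L;\fg)$ in this space has dimension $n$. We show that a class $[z]$ with zero restriction is zero.

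The cocycle $z$ is a coboundary on each meridian subgroup. Hence it vanishes on the powers of the meridians that are killed in $\Gamma$, and descends to $\Gamma$. The vector $z(h)$ is fixed by the centralizer of $h$, which has index $2$ and acts without nonzero fixed vectors. So $z(h)=0$. The kernel of $\Gamma\to\Gamma'$ is normally generated by elements having a nonzero power in $\langle h\rangle$, and $z$ restricts to a homomorphism on it. Thus $z$ descends to $\Gamma'$, and $[z]$ is a complexified tangent vector to $\mathcal{T}$. It annihilates the traces of the longitudes, so $d\ell([z])=0$ and $[z]=0$.

Hence the points of $\mathcal{T}_0$ give regular representations. Their meridian traces are bounded, and the trace of some longitude is not. Apply Theorem \ref{thm:obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:montesinos} for $m\ge4$]
Give each component of $L$ order $2$. The resulting orbifold is Seifert fibered over the polygon with angles $\pi/\alpha_1,\ldots,\pi/\alpha_m$. So Proposition \ref{prop:seifert} applies, unless $m=4$ and all $\alpha_i=2$.

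In that case $L$ is a closed chain of four unknots. By Lemma \ref{lem:sublink} it suffices to treat the open chain of three unknots. Its exterior is the product of a pair of pants and a circle, with group $\langle a,b\rangle\times\langle h\rangle$. The meridians are $a,b,h$, and the peripheral subgroups are $\langle a,h\rangle$, $\langle b,h\rangle$, $\langle ab,h\rangle$. Take $\rho(h)=1$, $\tr\rho(a)=\tr\rho(b)=0$, and $\tr\rho(ab)\ne\pm2$ arbitrary. Then $\rho$ is irreducible, and $\dim H^1=3$ by the K\"unneth formula. So $\rho$ is regular, and Theorem \ref{thm:obstruction} applies with $\gamma=ab$.
\end{proof}

\subsection{Cone manifolds}

We use the following results on hyperbolic cone structures on a closed irreducible $3$-manifold $Y$, singular along a fixed $n$-component link, with cone angles in $(0,2\pi]$. A sequence of such structures {\it collapses} if the injectivity radius of the nonsingular part tends to zero uniformly.
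\begin{enumerate}
\item[(C1)] (\cite[Section 4]{HK98}) The holonomy is irreducible, the cohomology $H^1$ of the link exterior with coefficients in $\fg$ has dimension $n$, and all nearby cone angles are realized.
\item[(C2)] (\cite{Ba16}) If a sequence collapses and the length of the singular locus stays bounded, then $Y$ is Seifert fibered or a Sol manifold.
\item[(C3)] (\cite{Ba14}) Suppose a sequence does not collapse, the length of the singular locus stays bounded, and the angles are bounded away from $0$. Then a subsequence converges in the Gromov--Hausdorff sense to a compact $3$-dimensional Alexandrov space.
\end{enumerate}
If the angles in (C3) are at most $\pi$, the compactness theorem of \cite[Chapter 3]{BP01} makes the convergence geometric. The limit is then a hyperbolic cone structure of the same topological type, with the limiting angles.

\begin{proof}[Proof of Theorem \ref{thm:conway}]
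Let $F$ be an essential Conway sphere. Put $k_i=2$ if the $i$-th component of $L$ meets $F$, and $k_i=3$ otherwise. Let $\cO$ be the orbifold with these orders, $\Gamma$ its fundamental group, and $Y$ the manifold cover with deck group $\bigoplus_i\Z/k_i$. A hyperbolic link is prime and nonsplit, so $\cO$ is irreducible, and so is $Y$ by the equivariant sphere theorem. The sphere $F$ is an incompressible Euclidean suborbifold. Its group $\Gamma_F$ contains $\Z^2$, and the two balls bounded by $F$ give a splitting $\Gamma=\Gamma_1\ast_{\Gamma_F}\Gamma_2$.

{\bf Step 1}. We claim that $[\Gamma_j:\Gamma_F]\ge3$ for $j=1,2$. Otherwise $\Gamma_F$ is normal in $\Gamma_j$, with quotient of order at most $2$. The group $\Gamma_j$ is generated by meridians. Those of arcs are conjugate into $\Gamma_F$, and those of closed components have order $3$. Hence $\Gamma_j=\Gamma_F$. A component of the preimage of this ball in $Y$ is then bounded by a single torus whose inclusion is an isomorphism on $\pi_1$, contradicting Poincar\'e duality.

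It follows that $\Gamma$ contains a nonabelian free group.

{\bf Step 2}. Assume that $\cS(E_L)$ is finitely generated over $R[t]$. Let $\mathcal{J}$ be the set of $\tau\in(0,1]$ such that $(S^3,L)$ has a hyperbolic cone structure with angles $2\pi\tau/k_i$. It contains all small $\tau$, by Thurston's Dehn filling theorem, and is open by (C1). It does not contain $1$, as $\Z^2\subset\Gamma$.

By (C1), the holonomies of all these structures are regular, with meridian traces in $(-2,2)$. By Theorem \ref{thm:obstruction} the traces of the longitudes are bounded, and hence so is the length of the singular locus. Since $\mathcal{J}$ is not closed in $(0,1]$, (C3) shows that some sequence of these structures collapses. Its lift to $Y$ also collapses, with bounded singular length and angles at most $2\pi$. By (C2), $Y$ is Seifert fibered or a Sol manifold.

{\bf Step 3}. By Step 1, $\pi_1(Y)$ is not virtually solvable, so $Y$ is Seifert fibered with hyperbolic base. A finite group acting on such a manifold preserves a Seifert fibration \cite{MS86}. Thus $\cO$ is Seifert fibered over a hyperbolic $2$-orbifold $B$.

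Since $E_L$ is not Seifert fibered, $B$ has mirror boundary. The underlying surface of $B$ is simply connected, because $S^3$ is, so it is a disk. A fiber near the mirror boundary bounds a disk in $S^3$. Hence $\pi_1(S^3)$ surjects onto the free product of the cyclic groups given by the multiplicities of the interior fibers in the underlying manifold, and these multiplicities are all $1$. So each interior cone point comes from a component of $L$ which is an ordinary fiber of the underlying manifold. Two such components would cobound an essential annulus in $E_L$. Thus $B$ has $c\le1$ cone points.

As $B$ is hyperbolic, $F$ is isotopic to the preimage of an essential arc with endpoints on the mirror boundary. Each side of this arc contains the cone point or at least two corners, so $m+2c\ge4$, where $m$ is the number of corners. If $c=1$, the fiber over the cone point misses $F$, and therefore has order $3$. Now Proposition \ref{prop:seifert} contradicts the assumption of Step 2.
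\end{proof}

\section{Montesinos links of length $3$}\label{sec:three}

In this section $L$ has slopes $\beta_i/\alpha_i$, $i=1,2,3$. Put $r_i=|\beta_i|/\alpha_i>0$ and $r=\max_ir_i$. We reduce generators with respect to a weight, in the spirit of the treatment of small Seifert manifolds in \cite{DKS24}. The relations we need will be lifted from classical invariant theory.

\subsection{Set up}

Draw the prism graph in a sphere $S^2\subset S^3$: two concentric triangles joined by three rungs. Label the triangular faces by $+,-$ and the square faces by $1,2,3$, and let the $i$-th rung be the one not adjacent to face $i$. The link $L$ results from replacing a ball around the $i$-th rung by the $i$-th rational tangle. So
$$E_L=W\cup X_1\cup X_2\cup X_3,$$
where $W$ is the exterior of the graph, and the tangle exterior $X_i$ is glued to $W$ along a $4$-holed sphere $F_i$. Each $X_i$ is a collar of $F_i$ with a $2$-handle attached, so $\cS(W)\to\cS(E_L)$ is onto.

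The five faces cut $W$ into two balls. The {\it degree} of a link in $W$ is the list $(\delta_+,\delta_-;\delta_1,\delta_2,\delta_3)$ of its numbers of intersections with them.

Each of the six meridians of the edges of the triangles crosses one triangle and one square. On $F_i$, let $g_i$ be the curve of slope $\infty$, which crosses the two triangles. Let $c_i$ be the curve of slope $0$, which crosses the two squares adjacent to the rung. Let $d_i$ be the curve of slope $\pm1$ with the sign of $\beta_i$; it crosses these four faces, triangles and squares alternately. Choose a knot $y_\pm\subset W$ crossing the faces $\pm,1,2,3$ once each.

The curves $g_1,g_2,g_3$ are isotopic in $W$, so
\begin{equation}\label{eq:g}
g_1\emptyset=g_2\emptyset=g_3\emptyset\quad\text{in }\cS(W).
\end{equation}
Write $g=g_1$. Give the meridians and $\emptyset$ {\it weight} $0$, and put
$$w(g_i)=1,\qquad w(c_i)=r_i,\qquad w(d_i)=|r_i-1|,\qquad w(y_\pm)=1+r.$$
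Degrees and weights of formal products are defined by addition. Note that $w(d_i)<w(gc_i)$.

\subsection{Rational tangles}

Drop the index $i$ for the moment. The manifold $X$ is a thickened pair of pants, so $\cS(X)=R[t',t'',z]$, where $t',t''$ are the meridians of the two strands and $z$ is the third boundary curve. We regard it as a right $\cS(F)$-module. The next lemma is of the kind used in \cite{Le06}.

\begin{lem}\label{lem:tangle}
Let $\gamma\subset F$ be a curve whose slope has distance $\Delta\ge1$ from $\beta/\alpha$. For each $a\ge0$ there is $0\ne\kappa\in R$ such that $z^a\gamma-\kappa z^{a+\Delta}$ has degree less than $a+\Delta$ in $z$.
\end{lem}

\begin{proof}
The curve $\gamma$ meets each of the two bridge disks $\Delta$ times, alternately. The multicurve $(t')^j(t'')^kz^b$ meets them $j+b$ and $k+b$ times. By Section \ref{sec:basic}, only terms with $j+b,k+b\le a+\Delta$ occur in $z^a\gamma$. So the coefficient $\kappa$ of $z^{a+\Delta}$ lies in $\Z[A^{\pm1}]$.

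To see that $\kappa\ne0$, put $A=-1$ and send the meridians to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$. Then $z$ has degree $1$ in $u$, and the trace of an alternating word of length $2\Delta$ has leading term $\pm u^\Delta$.
\end{proof}

The distances for $g,c,d$ are $\alpha$ times their weights. Let $G$ and $C$ be the leading parts of the actions of $g$ and $c$. They act on $R[z]$ from the right, and send $z^a$ to nonzero multiples of $z^{a+\alpha}$ and $z^{a+|\beta|}$.

Up to polynomials in the meridians, $gc$ and $cg$ equal $A^{2}d'+A^{-2}d$ and $A^{-2}d'+A^{2}d$, in some order. Here $d'$ is the other curve of slope $\pm1$, whose distance is $\alpha+|\beta|$. Taking leading parts gives
\begin{equation}\label{eq:commute}
GC=A^{\pm4}CG.
\end{equation}

\subsection{Generators and relations for $\cS(W)$}

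A {\it standard element} of $\cS(W)$ is a product
$$\mu\,g^jc_1^{k_1}c_2^{k_2}c_3^{k_3}u,\qquad u\in\{\emptyset,d_1\emptyset,d_2\emptyset,d_3\emptyset,y_+,y_-\},$$
where $\mu$ is a monomial in the six meridians, and $j=0$ if $u=y_\pm$.

Let $\Lambda\subset R$ be the local ring of $\Q[A]$ at $A=-1$. Let $\cS_{\le\delta}\subset\cS(W;\Lambda)$ be the span of the links of degree at most $\delta$ in each coordinate. We can view $W$ as a thickened surface in which the faces are vertical disks. By Section \ref{sec:basic}, $\cS_{\le\delta}$ is free of finite rank, and $\cS_{\le\delta}/(A+1)\cS_{\le\delta}$ embeds in $\cS_{-1}(W)$.

\begin{lem}\label{lem:span}
$\cS_{\le\delta}$ is spanned over $\Lambda$ by the standard elements of degree at most $\delta$.
\end{lem}

\begin{proof}
By Nakayama's lemma we may put $A=-1$ and work over $\C$. Assigning a matrix to each face identifies $\cS_{-1}(W)$ with the ring of functions of $x_+,x_-,x_1,x_2,x_3\in{\rm SL}(2,\C)$ that are invariant under simultaneous left and right multiplication.

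On the $4$-dimensional space of matrices put $\langle a,b\rangle=\tr(a\bar b)$, where $\bar b$ is the adjugate. Then ${\rm SL}(2,\C)^2$ acts through ${\rm SO}(4,\C)$, and $\langle x_f,x_f\rangle=2$. There is a volume form $[\ ]$ such that
\begin{align}
2\tr(a\bar bc\bar d)&=\langle a,b\rangle\langle c,d\rangle-\langle a,c\rangle\langle b,d\rangle+\langle a,d\rangle\langle b,c\rangle+[a,b,c,d],\label{eq:four}\\
[a_1,\ldots,a_4][b_1,\ldots,b_4]&=\det\big(\langle a_j,b_k\rangle\big).\label{eq:gram}
\end{align}
The meridians, $g$, and the $c_i$ are the ten functions $-\langle x_f,x_{f'}\rangle$ with $f\ne f'$. The five determinants are
$$D_i=[x_+,x_-,x_{i+1},x_{i+2}]\quad(\text{indices mod }3),\qquad D_\pm=[x_\pm,x_1,x_2,x_3].$$

A link of degree $\delta$ gives an invariant polynomial of multidegree $\delta$. By the first fundamental theorem for ${\rm SO}(4,\C)$, this is a combination of monomials in the inner products times at most one determinant, all of multidegree $\delta$. Pairing Cramer's relation among the five vectors with $x_\pm$ expresses $gD_\pm$ as a combination of $D_\mp$ and of meridians times the $D_i$, without increasing the degree. So we can eliminate the monomials divisible by $gD_\pm$. Finally, (\ref{eq:four}) allows us to replace $D_i$ by $d_i$ and $D_\pm$ by $y_\pm$.
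\end{proof}

\begin{lem}\label{lem:relations}
The following hold in $\cS(W)$.
\begin{enumerate}
\item[\rm(a)] Each $g_iy_\pm$ is an $R$-linear combination of standard elements of weight at most $1+r$.
\item[\rm(b)] After a cyclic renumbering of the tangles, there are nonzero $\kappa,\kappa'\in R$ such that $g^2(\kappa c_1c_2+\kappa'c_3)\emptyset$ is an $R$-linear combination of $d_1d_2\emptyset$ and standard elements, all of weight less than $w_0:=2+\max\{r_1+r_2,r_3\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The degree of $g_iy_+$ is $(2,1;1,1,1)$. A standard element of at most this degree is either $y_\pm$, or has at most one factor among $g,d_1,d_2,d_3$ and at most one among the $c_j,d_j$. So its weight is at most $1+r$. Apply Lemma \ref{lem:span}. The case of $y_-$ is symmetric.

(b) First put $A=-1$, and write $\equiv$ when terms containing a meridian are omitted. By (\ref{eq:four}), $D_i\equiv\varepsilon_i(gc_i-2d_i)$ with $\varepsilon_i=\pm1$. Two of these signs agree, so we may assume $\varepsilon_1=\varepsilon_2$. By (\ref{eq:gram}), $D_1D_2\equiv(4-g^2)(c_1c_2+2c_3)$. Hence
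$$4d_1d_2+2g^2c_1c_2+2g^2c_3-2gc_1d_2-2gc_2d_1-4c_1c_2-8c_3\equiv0.$$
The omitted terms are rational multiples of standard elements of degree at most $\delta=(2,2;1,1,2)$.

Read in $\cS(W;\Lambda)$, the full expression lies in $(A+1)\cS_{\le\delta}$. By Lemma \ref{lem:span} we get a linear relation among $d_1d_2\emptyset$ and the standard elements of degree at most $\delta$. The coefficients of $g^2c_1c_2\emptyset$ and $g^2c_3\emptyset$ in it are congruent to $2$ modulo $A+1$, hence nonzero.

Clearly $w(d_1d_2)<w_0$. Consider a standard element of degree at most $\delta$. If it involves $y_\pm$, then it has no factor $c_j$, and its weight is $1+r<w_0$. Otherwise it has at most two factors among $g,d_1,d_2,d_3$. Its factors among the $c_j,d_j$ are either a single one of index $3$, or at most one of index $1$ and at most one of index $2$. Since $w(d_j)<w(gc_j)$, the weight is less than $w_0$ unless the element is $\mu g^2c_1c_2\emptyset$ or $\mu g^2c_3\emptyset$. In that case $\mu=1$, because $g^2$ exhausts $\delta_+$ and $\delta_-$.
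\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:montesinos} for $m=3$]
By Theorem \ref{thm:generic}(b), proved independently below, it suffices to show finite generation.

For $v\in\bigotimes_i\cS(X_i)$ and $x\in\cS(W)$, let $[v,x]\in\cS(E_L)$ be their union. Then $[v,\gamma x]=[v\gamma,x]$ for each curve $\gamma\subset F_i$. Grade $Z=R[z_1,z_2,z_3]$ by $w(z_i)=1/\alpha_i$. By Lemma \ref{lem:span}, $\cS(E_L)$ is generated over $R[t]$ by the elements
$$[z^a,u],\qquad a\in\Z_{\ge0}^3,\quad u\in\{\emptyset,y_+,y_-\},$$
to which we give weight $w(z^a)+w(u)$. There are finitely many of bounded weight. So it suffices to show that each one of large weight is {\it reducible}, meaning an $R[t]$-linear combination of generators of smaller weight.

Suppose $u=y_\pm$ and $a_i\ge\alpha_i$ for some $i$. Then $z^a=vG_i$ for a multiple $v$ of a monomial, and $[z^a,u]$ is reducible by Lemmas \ref{lem:tangle} and \ref{lem:relations}(a).

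It remains to treat $u=\emptyset$. Let $Z_0\subset Z$ be spanned by the homogeneous $v$ for which $[v,\emptyset]$ is reducible, and write $v\sim v'$ if $v-v'\in Z_0$. By (\ref{eq:g}), $vG_i\sim vG_j$ for all $v,i,j$. Fix a large integer $N$. Moving powers from one variable to another, we see that each monomial of large weight is equivalent to a multiple of
\begin{equation}\label{eq:rays}
z^bG_1^k,\qquad k\ge0,\quad N\le b_i<N+\alpha_i.
\end{equation}
We show that for each $b$, at most one of these lies outside $Z_0$.

If $r_1+r_2\ne r_3$, then Lemma \ref{lem:relations}(b) shows that $Z_0$ contains $ZG_1^2C_1C_2$ or $ZG_1^2C_3$. So it contains all the elements (\ref{eq:rays}).

Suppose $r_1+r_2=r_3$. Then $Z_0$ contains $ZG_1^2(\kappa C_1C_2+\kappa'C_3)$. The operators $G_i,C_i$ can be inverted on monomials $v$ with large exponents, and for those we have
$$vG_1^{-1}G_3\sim v,\qquad vG_2^{-1}G_3\sim v,\qquad vC_3^{-1}C_1C_2\sim-(\kappa'/\kappa)v.$$
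Put $P=\alpha_1\alpha_2\alpha_3$ and
$$\Theta=(C_3^{-1}C_1C_2)^P(G_1^{-1}G_3)^{Pr_1}(G_2^{-1}G_3)^{Pr_2}.$$
If $N$ is large enough, each element $v$ of (\ref{eq:rays}) satisfies $v\Theta\sim(-\kappa'/\kappa)^Pv$. On the other hand, $\Theta$ does not change the exponents, so $v$ is an eigenvector of $\Theta$. By (\ref{eq:commute}), the eigenvalue is multiplied by $A^{\pm4P}$, with a fixed sign, when $k$ increases by $1$. So it equals $(-\kappa'/\kappa)^P$ for at most one $k$, and $v\in Z_0$ for all other $k$.
\end{proof}

\section{Generic slopes}\label{sec:generic}

Let $M$ be as in Theorem \ref{thm:generic}. Let $H=H_1(\partial M;\Z)$, with intersection form $\omega$, and let $\T$ be its quantum torus over $R$. For a sublattice $U$, let $\T_U$ be the span of the $e_u$ with $u\in U$. Call $U$ {\it Lagrangian} if it is isotropic of rank $n$. A multislope $s$ spans a Lagrangian $U_s$, and we write $\T_s=\T_{U_s}$. This is a Laurent polynomial ring, free of rank $2^n$ over $R[s]$.

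Fix a basis of each $H_1(T_i;\Z)$. This gives $2^n$ {\it coordinate} multislopes. By a standard fact of symplectic linear algebra, each isotropic sublattice meets $U_s$ trivially for some coordinate $s$.

The algebra $\cS(\partial M)$ is the ring of invariants of $\{\pm1\}^n$ in $\T$. Put
$$\widetilde{\cS}=\T\otimes_{\cS(\partial M)}\cS(M).$$
By averaging, $\cS(M)$ is a direct summand of $\widetilde{\cS}$ as an $\cS(\partial M)$-module.

Our only topological input is the main theorem of Belletti and Detcherry \cite{BD25}, reproved in \cite{Be26}: {\it for every multislope $s$, the module $\cS(M)$ has finite rank over $R[s]$.} Here rank means dimension after tensoring with the field of fractions. On one torus we have
$$(e_s-e_{-s})e_u=A^{\omega(s,u)}(e_{u+s}+e_{-u-s})-e_{-s}(e_u+e_{-u}).$$
So $\prod_i(e_{s_i}-e_{-s_i})$ maps $\widetilde{\cS}$ into $\T_s\,\cS(M)$, and
\begin{equation}\label{eq:rank}
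\operatorname{rank}_{\T_s}\widetilde{\cS}<\infty\qquad\text{for every multislope }s.
\end{equation}

\subsection{Initial forms}

The method of this subsection goes back to Bieri and Strebel \cite{BS80}, and for quantum tori to Brookes and Groves \cite{BG00}. We include proofs of what is needed.

By a {\it preorder} on $H$ we mean a total preorder invariant under translations. Its {\it kernel} is the saturated sublattice of elements equivalent to $0$. Each homomorphism $\xi:H\to\mathbb{R}$ defines a preorder. For $0\ne f\in\T$, let $\ini(f)$ be the sum of the terms of $f$ with maximal exponents; these exponents lie in one coset of the kernel.

Fix a left ideal $I\subset\T$. Call a preorder {\it good} if $\ini(f)$ has a single term for some $0\ne f\in I$, and {\it bad} otherwise. If a bad preorder has kernel $U$, then clearly
\begin{equation}\label{eq:inject}
I\cap\T_{U'}=0\qquad\text{whenever }U\cap U'=0.
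\end{equation}
The first lemma holds for any lattice $H$ with an alternating form.

\begin{lem}\label{lem:good}
Let $U\subset H$ be a saturated sublattice. If each nonzero $\xi:H\to\mathbb{R}$ vanishing on $U$ is good, then $\T/I$ is finitely generated over $\T_U$.
\end{lem}

\begin{proof}
Give $(H/U)\otimes\mathbb{R}$ a Euclidean metric, and write $\bar u$ for the image of $u\in H$. For each unit vector $\xi$, the ideal $I$ contains an element $f=1-\sum_u\lambda_ue_u$ with $\xi\cdot\bar u<0$ for all $u$ in the sum. By compactness finitely many such $f$ suffice, and we may assume $\xi\cdot\bar u\le-\epsilon$ and $|\bar u|\le K$, with $\epsilon,K>0$ independent of $\xi$.

If $|\bar v|>K^2/(2\epsilon)$, take $\xi=\bar v/|\bar v|$. Then $e_vf\in I$ expresses $e_v$ in terms of elements $e_{v+u}$ with
$$|\bar v+\bar u|^2\le|\bar v|^2-2\epsilon|\bar v|+K^2<|\bar v|^2.$$
By induction, $\T/I$ is spanned by the $e_v$ with $v$ in finitely many cosets of $U$.
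\end{proof}

\begin{lem}\label{lem:isotropic}
Each bad preorder has a bad refinement with isotropic kernel.
\end{lem}

\begin{proof}
Take a bad refinement whose kernel $U$ has minimal rank. The forms $\ini(f)$, $f\in I$, which lie in $\T_U$ constitute, together with $0$, a proper left ideal $I'\subset\T_U$.

Given a nonzero $\xi:U\to\mathbb{R}$, use it to break the ties of our preorder. The result is good, by minimality. Multiplying a witness by a monomial, we see that $\xi$ is good for $I'$. By Lemma \ref{lem:good}, the nonzero module $\T_U/I'$ is finite-dimensional over $R$. Taking determinants in $e_ue_v=A^{2\omega(u,v)}e_ve_u$ gives $\omega(u,v)=0$ for $u,v\in U$.
\end{proof}

\begin{lem}\label{lem:lagrangian}
Suppose $\T/I$ has finite rank over $\T_s$ for every multislope $s$. Then there are finitely many Lagrangians such that each bad $\xi:H\to\mathbb{R}$ vanishes on one of them.
\end{lem}

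\begin{proof}
We first show that the kernel of a bad preorder contains a Lagrangian. By Lemma \ref{lem:isotropic} we may assume that the kernel $U$ is isotropic. Choose $s$ with $U\cap U_s=0$. If $U$ has rank less than $n$, take $v\in H$ outside the rational span of $U+U_s$. By (\ref{eq:inject}), $\T_{U_s+\Z v}$ embeds in $\T/I$. It has infinite rank over $\T_s$, a contradiction.

Suppose the lemma fails. Enumerate the Lagrangians as $U_1,U_2,\ldots$, and choose a bad $\xi_k$ vanishing on none of $U_1,\ldots,U_k$. Passing to a subsequence, we may assume that for each $u\in H$ the sign of $\xi_k(u)$ in $\{-,0,+\}$ is eventually constant. These signs define a preorder. It is bad, since the initial form of any given $f$ agrees with that for $\xi_k$ when $k$ is large. So its kernel contains some $U_j$. Then $\xi_k$ vanishes on $U_j$ for all large $k$, a contradiction.
\end{proof}

\subsection{Conclusion}

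\begin{proof}[Proof of Theorem \ref{thm:generic}]
(a) If $I$ is a proper left ideal, then the preorder with kernel $H$ is bad. By Lemma \ref{lem:isotropic} and (\ref{eq:inject}), $\T/I$ has positive rank over $\T_s$ for some coordinate $s$. So the sum of the ranks over the $2^n$ coordinate multislopes is positive on each nonzero $\T$-module. This sum is additive in exact sequences, and finite on $\widetilde{\cS}$ by (\ref{eq:rank}). Hence $\widetilde{\cS}$ has finite length, and is a finite sum of cyclic submodules.

Apply Lemma \ref{lem:lagrangian} to each of these, and let $U_1,\ldots,U_k$ be all the Lagrangians obtained. Let $\Phi_j(s)$ be the determinant of $s_1,\ldots,s_n$ together with a basis of $U_j$. It is multilinear in $s$, and nonzero at some coordinate multislope. Put $\Phi=\Phi_1\cdots\Phi_k$.

If $\Phi(s)\ne0$, then each $U_s+U_j$ has finite index in $H$, so each nonzero $\xi$ vanishing on $U_s$ is good for each of the cyclic modules. By Lemma \ref{lem:good}, $\widetilde{\cS}$ is finitely generated over $\T_s$, hence over $R[s]$. So is its direct summand $\cS(M)$.

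(b) The identity $e_u^2=e_u(e_u+e_{-u})-1$, applied to the basis vectors of $H$, shows that finitely many monomials generate $\T$ as a right $\cS(\partial M)$-module. Monomials normalize $\T_s$. So if $\cS(M)$ is finitely generated over $R[s]$, then $\widetilde{\cS}$ is finitely generated over $\T_s$.

Multiplication by $e_v$ is a bijection of $\widetilde{\cS}$, semilinear for the automorphism $e_u\mapsto A^{2\omega(v,u)}e_u$ of $\T_s$. Hence the Fitting ideals of $\widetilde{\cS}$ are invariant under all these automorphisms. An invariant ideal is spanned by monomials, because $\omega$ is nondegenerate, so it is $0$ or $\T_s$. Thus $\widetilde{\cS}$ is projective over $\T_s$, and therefore over $R[s]$. Its direct summand $\cS(M)$ is then projective, and is free by the Quillen--Suslin theorem.
\end{proof}

\end{document}
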